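\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}[conjecture]{Problem}
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\arb}{\mathrm{arb}}
\newcommand{\wisa}{\mathrm{wisa}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{The maximum strong arboricity of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring of a graph $G$ is strongly woody if every
monochromatic component is an induced tree of $G$. The strong
arboricity $\zeta(G)$, also known as the weak induced arboricity, is
the smallest number of colors in such a coloring. Bartnicki,
Czerwi\'nski, Grytczuk and Miechowicz conjectured that $\zeta(G)$ is at
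most twice the arboricity of $G$. We disprove this conjecture and
determine the correct constant. For every $a\ge2$ there is a graph of
arboricity $a$ with $\zeta(G)\ge 3a-3$, and every graph of maximum
average degree at most $2a$ satisfies
$\zeta(G)\le 3a+O(a^{5/6}(\ln a)^{1/3})$. Hence the largest strong
arboricity of a graph of arboricity $a$ is $(3+o(1))a$. The previous
bounds were $2a$ and $4a-2$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges.
The vertex set and the edge set of a graph $G$ are $V(G)$ and $E(G)$,
and $G[X]$ is the subgraph induced by $X\subseteq V(G)$. A graph is
\emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of
degree at most $d$. The \emph{arboricity} $\arb(G)$ is the smallest
number of forests into which $E(G)$ can be partitioned. We abbreviate
$\{1,\ldots,n\}$ to $[n]$.

A \emph{broken cycle} of $G$ is a path obtained from a cycle of $G$ by
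deleting one edge. An edge coloring is \emph{strongly woody} if no
broken cycle is monochromatic. Equivalently, every component of every
color class is an induced tree of $G$. The \emph{strong arboricity}
$\zeta(G)$ is the smallest number of colors in a strongly woody coloring
of $G$. If the components are required to be induced stars, then the
smallest number of colors is the \emph{weak induced star arboricity}
$\wisa(G)$. Thus $\arb(G)\le\zeta(G)\le\wisa(G)$.

Both parameters were introduced by Axenovich, D\"orr, Rollin and
Ueckerdt \cite{ADRU}, who called $\zeta$ the weak induced arboricity.
They proved that $\wisa(G)\le 2d$ for every $d$-degenerate graph $G$,
which strengthens a bound of Alon, McDiarmid and Reed \cite{AMR} on star
arboricity. For each $d\ge 2$ they also found a bipartite $d$-degenerate
graph with $\zeta(G)=2d$. Bartnicki, Czerwi\'nski, Grytczuk and
Miechowicz \cite{BCGM} later studied $\zeta$ under its present name and
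proposed the following.

\begin{conjecture}[\cite{BCGM}]\label{conj}
Every graph $G$ satisfies $\zeta(G)\le 2\,\arb(G)$.
\end{conjecture}

The conjecture holds for complete graphs and for triangle-free graphs
\cite{BCGM}. By \cite{ADRU}, it also holds whenever the degeneracy
equals the arboricity. Let $f(a)$ be the largest strong arboricity of a
graph of arboricity at most $a$. Such a graph is $(2a-1)$-degenerate,
and an $a$-degenerate graph has arboricity at most $a$. So the results
of \cite{ADRU} give
\[
2a\le f(a)\le 4a-2\qquad (a\ge 2).
\]
To our knowledge these are the best bounds so far, and
Conjecture~\ref{conj} asserts that the lower one is exact. We show that
neither bound has the right coefficient. Our upper bound needs only a
condition on the \emph{maximum average degree} $\mad(G)$, the largest
value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$.

\begin{theorem}\label{lower}
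For every integer $a\ge2$ there is a graph $G$ with $\arb(G)=a$ and
$\zeta(G)\ge 3a-3$.
\end{theorem}

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that, for every integer $a\ge 2$,
every graph $G$ with $\mad(G)\le 2a$ satisfies
\[
\zeta(G)\le\wisa(G)\le 3a+C\,a^{5/6}(\ln a)^{1/3}.
\]
\end{theorem}

Since $\mad(G)\le 2\,\arb(G)$, the two theorems have the following
consequences.

\begin{corollary}
Conjecture~\ref{conj} fails for graphs of arboricity $a$, for every
$a\ge4$.
\end{corollary}

\begin{corollary}
As $a\to\infty$, we have $f(a)=(3+o(1))a$. The same asymptotic formula
holds for the largest weak induced star arboricity of a graph of
arboricity $a$.
\end{corollary}

\section{Properties of sparse oriented graphs}

In an orientation of $G$, we write $vu$ for the arc with \emph{tail} $v$
and \emph{head} $u$. A \emph{$k$-orientation} is an orientation in which
every vertex has outdegree at most $k$. Two distinct arcs are
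\emph{rivals} if they have the same tail, or if they have the same head
and their tails are adjacent. Two arcs of the form $vu$ and $ut$ are
\emph{consecutive}. A coloring of the arcs is \emph{good} if rivals
receive different colors and consecutive arcs receive different colors.

\begin{fact}\label{stars}
In a good coloring of an orientation of $G$, every monochromatic
component is an induced star of $G$.
\end{fact}

Indeed, the tail of an arc is incident with no other arc of the same
color. So each monochromatic component is a star directed towards its
center. Its leaves are pairwise nonadjacent, since it contains no
rivals.

The bound $2d$ of \cite{ADRU} amounts to a greedy good coloring of an
acyclic $d$-orientation. We use an orientation of outdegree about
$\mad(G)/2$, which may have directed cycles. To color it greedily, we
split its arcs into classes without directed cycles and give each class
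its own palette.

We need three standard tools.

\begin{fact}[Nash \cite{Nash}]\label{nash}
Every game with finitely many players, each with finitely many pure
strategies, has an equilibrium in mixed strategies. In such an
equilibrium, every pure strategy that a player uses with positive
probability minimizes that player's expected cost against the others.
\end{fact}

\begin{fact}[Chernoff bounds, see \cite{DP}]\label{chernoff}
Let $X$ be a sum of independent random variables with values in $[0,b]$,
let $0<\delta<1$, and let $\mu\ge\Ex X$. Then
\[
\Pr\bigl(X\le(1-\delta)\Ex X\bigr)\le
\exp\Bigl(-\frac{\delta^2\Ex X}{2b}\Bigr),\qquad
\Pr\bigl(X\ge(1+\delta)\mu\bigr)\le
\exp\Bigl(-\frac{\delta^2\mu}{3b}\Bigr).
\]
\end{fact}

\begin{fact}[Local Lemma \cite{EL}]\label{lll}
Suppose that each of finitely many events has probability at most $\pi$
and is mutually independent of all but at most $d$ of the others. If
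$4\pi(d+1)\le1$, then with positive probability none of them occurs.
\end{fact}

The first lemma finds a set of vertices of bounded degree that can serve
as tails for all the edges that meet it.

\begin{lemma}\label{layer}
Let $a$ be a positive integer, let $k=a+1$, and let $G$ be a nonempty
graph with $\mad(G)\le 2a$. There is a nonempty set $L\subseteq V(G)$ of
vertices of degree at most $2k^2$ with the following property. The edges
meeting $L$ can be oriented so that every tail lies in $L$ and every
vertex is the tail of at most $k$ of them.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$. For $X\subseteq V(G)$, let $m(X)$ be the number of edges
with at least one end in $X$. Let $L_0$ be the set of vertices of degree
at most $2ak$. As $|E(G)|\le an$, at most $n/k$ vertices lie outside
$L_0$. Hence $|L_0|\ge an/k>0$ and $m(L_0)\le an\le k|L_0|$.

Let $L$ be a minimal nonempty subset of $L_0$ with $m(L)\le k|L|$. Then
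$m(X)\ge k|X|$ for every proper subset $X$ of $L$. Consider a nonempty
set $F$ of edges meeting $L$, and let $Y$ be the set of their ends in
$L$. No edge of $F$ meets $L\setminus Y$, so
\[
|F|\le m(L)-m(L\setminus Y)\le k|L|-k|L\setminus Y|=k|Y|.
\]
By Hall's theorem, each edge meeting $L$ can be assigned to one of its
ends in $L$ so that no vertex receives more than $k$ edges. We take this
end as the tail.
\end{proof}

Suppose that $G$ is oriented and that no arc goes from $V(G)\setminus L$
to $L$. For $i\in\{0,1,2\}$, let $E_i$ be the set of arcs with exactly
$i$ ends in $L$. Every arc of $E_0\cup E_1$ has its head outside $L$,
and every arc of $E_1\cup E_2$ has its tail in $L$.

\begin{lemma}\label{order}
Suppose that $G$ has a $k$-orientation in which no arc enters $L$ from
outside. Let $i\in\{1,2\}$ and $B=E_0\cup\cdots\cup E_{i-1}$. Then $E_i$
has a linear order in which every arc has at most $2k-2$ rivals that
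either lie in $B$ or precede it in $E_i$.
\end{lemma}

\begin{proof}
It is enough to show that every nonempty $F\subseteq E_i$ contains an
arc with at most $2k-2$ rivals in $F\cup B$. We can then put that arc
last in $F$ and order the remaining arcs in the same way. So we count
the ordered pairs $(e,e')$ of rivals with $e\in F$ and $e'\in F\cup B$,
and show that there are at most $(2k-2)|F|$.

If the two arcs of such a pair have a common tail $v$, charge the pair
to $v$. Otherwise the arcs are $vu$ and $wu$ in some order, where the
names are chosen so that $vw$ is an arc. Again charge the pair to $v$.

In the second case we have $vu\in F$. Suppose not, so that $vu\in B$ and
$wu\in F$. Then $w\in L$, and hence $v\in L$ because no arc enters $L$.
An arc of $B$ with its tail in $L$ exists only when $i=2$, and it lies
in $E_1$. Thus $i=2$ and $u\notin L$, contrary to $wu\in E_2$.

Fix a vertex $v$. Let $Y=\{u: vu\in F\}$ and $s=|Y|$, and let $Z$ be the
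set of the other out-neighbors of $v$, so that $|Z|\le k-s$. Every pair
charged to $v$ consists of arcs $vu,vw$ or of arcs $vu,wu$, where
$u\in Y$ and $w\in (Y\cup Z)\setminus\{u\}$. We group these pairs
according to the set $\{u,w\}$.

{\bf Case 1.} $u,w\in Y$.

The arcs $vu,vw$ give two ordered pairs. At most one of the arcs $wu$
and $uw$ exists, and it gives at most two more. The total is at most
$4$.

{\bf Case 2.} $u\in Y$ and $w\in Z$.

If $vw\notin B$, then $vu,vw$ give no pair and $vu,wu$ give at most two.
If $vw\in B$, then $w\notin L$ and so $wu\notin F$. Now $vu,vw$ give one
pair and $vu,wu$ give at most one. The total is at most $2$.

Therefore at most $4\binom{s}{2}+2s(k-s)=(2k-2)s$ pairs are charged to
$v$. Summing over $v$ gives the required bound.
\end{proof}

Next we distribute arcs fractionally among $J$ palettes. The arcs
colored earlier may use the palettes very unevenly, so the uniform
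distribution need not work. The following lemma gives distributions
that are spread out and use only lightly loaded palettes.

\begin{lemma}\label{balance}
Let $M\ge2$ be an integer and let $J$ be a positive multiple of $M$. Let
$A$ and $B$ be disjoint finite sets. For each $e\in A$, let
$R(e)\subseteq (A\cup B)\setminus\{e\}$ have at most $r$ elements.
Suppose that a probability vector $p_g$ on $[J]$ is given for each
$g\in B$. Then there are probability vectors $p_e$ on $[J]$, for
$e\in A$, such that for all $e\in A$ and $j\in[J]$,
\begin{enumerate}
\item[(i)] $p_e(j)\le M/J$;
\item[(ii)] if $p_e(j)>0$, then
$\displaystyle\sum_{g\in R(e)}p_g(j)\le\frac{r}{(1-1/M)J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the game in which each $e\in A$ chooses a set $T_e\subseteq[J]$
of size $J/M$ and pays
\[
\sum_{j\in T_e}\Bigl(\sum_{g\in R(e)\cap B}p_g(j)
+\frac MJ\,\bigl|\{g\in R(e)\cap A: j\in T_g\}\bigr|\Bigr).
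\]
Take an equilibrium from Fact~\ref{nash}, and put
$p_e(j)=(M/J)\Pr(j\in T_e)$. Then $p_e$ is a probability vector
satisfying (i).

Let $c_e(j)=\sum_{g\in R(e)}p_g(j)$, so that $\sum_j c_e(j)\le r$. The
expected cost to $e$ of a set $T$ is $\sum_{j\in T}c_e(j)$. If
$p_e(j)>0$, then $j$ lies in a set $T$ minimizing this cost. Hence
$c_e(j)\le c_e(j')$ for each of the $J-J/M$ indices $j'\notin T$, and
(ii) follows.
\end{proof}

For an integer $k\ge 2$, define
\begin{equation}\label{par1}
\ell=\lceil\ln k\rceil,\qquad
M=\Bigl\lfloor\Bigl(\frac{k}{800\ell^2}\Bigr)^{1/6}\Bigr\rfloor,\qquad
J=40\ell M^4 .
\end{equation}
We call $k$ \emph{large} if $M\ge2$. This holds for all but finitely
many $k$, and it implies $k>800$ and $J<k$. For large $k$, define
\begin{equation}\label{par2}
\delta=\frac1M,\qquad
\mu=\frac{3k}{(1-\delta)^3J},\qquad
q=\lceil(1+\delta)\mu\rceil .
\end{equation}
The last lemma rounds the fractional distribution. It also gives the
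vertices a level for each palette, so that every arc of $E_2$ descends
by exactly one level in its own palette.

\begin{lemma}\label{levels}
Let $k$ be large. Let $G$ be an oriented graph and let $L$ be a set of
vertices of degree at most $2k^2$ such that no arc enters $L$ from
outside. For each $e\in E_2$, let $R(e)$ be a set of at most $3k$ arcs,
each sharing exactly one end with $e$. Let $\sigma:E_0\cup E_1\to[J]$ be
arbitrary. Then there are maps $h_1,\ldots,h_J:L\to[M]$ and an extension
of $\sigma$ to a map $E_0\cup E_1\cup E_2\to[J]$ such that every arc
$e=vu\in E_2$, with $j=\sigma(e)$, satisfies
\begin{enumerate}
\item[(a)] $h_j(v)=h_j(u)+1$;
\item[(b)] fewer than $q$ arcs $g\in R(e)$ have $\sigma(g)=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in E_0\cup E_1$, let $p_g$ be the probability vector concentrated
on $\sigma(g)$. Apply Lemma~\ref{balance} with $A=E_2$, $B=E_0\cup E_1$
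and $r=3k$ to obtain $p_e$ for $e\in E_2$.

Choose all the values $h_j(v)$ independently and uniformly from $[M]$.
For $e=vu\in E_2$, let $I_{e,j}$ be the indicator of the event
$h_j(v)=h_j(u)+1$. This event has probability $\rho=(1-\delta)/M$. Put
\[
W_e=\sum_{j=1}^J p_e(j)I_{e,j}.
\]
If $W_e\le(1-\delta)\rho$, set $\sigma(e)=0$, which denotes failure.
Otherwise choose $\sigma(e)=j$ with probability $p_e(j)I_{e,j}/W_e$.
This choice is made using an auxiliary uniform variable
$\xi_e\in[0,1]$, and all the variables $\xi_e$ and $h_j(v)$ are
independent. Let $Z_{e,j}$ be the number of arcs $g\in R(e)$ with
$\sigma(g)=j$.

{\bf Claim 1.} $\Pr(\sigma(e)=0)\le k^{-10}$ for every $e\in E_2$.

The variable $W_e$ has mean $\rho$. By Lemma~\ref{balance}(i), it is a
sum of independent variables with values in $[0,M/J]$. The claim follows
from Fact~\ref{chernoff}, because
\[
\frac{\delta^2\rho J}{2M}=\frac{(1-\delta)J}{2M^4}\ge\frac{J}{4M^4}
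=10\ell .
\]

{\bf Claim 2.} If $e\in E_2$ and $p_e(j)>0$, then
$\Pr(Z_{e,j}\ge(1+\delta)\mu)\le k^{-10}$.

Let $e=vu$, and condition on the values $h_i(v)$ and $h_i(u)$ for all
$i\in[J]$. An arc $g\in R(e)\setminus E_2$ contributes the constant
$p_g(j)$ to $Z_{e,j}$. An arc $g\in R(e)\cap E_2$ has an end
$w\notin\{u,v\}$, and $\sigma(g)$ is now a function of $\xi_g$ and
$h_1(w),\ldots,h_J(w)$. At most two arcs of $R(e)$ have the same end
$w$. After grouping the arcs by $w$, we see that $Z_{e,j}$ is a sum of
independent variables with values in $[0,2]$.

For $g\in R(e)\cap E_2$, at most one value of $h_j(w)$ makes
$I_{g,j}=1$. So the conditional probability that $\sigma(g)=j$ is at
most
\[
\frac1M\cdot\frac{p_g(j)}{(1-\delta)\rho}=\frac{p_g(j)}{(1-\delta)^2}.
\]
By Lemma~\ref{balance}(ii), the conditional mean of $Z_{e,j}$ is at most
$\mu$. Moreover,
\[
\frac{\delta^2\mu}{6}\ge\frac{k}{2M^2J}=\frac{k}{80\ell M^6}\ge10\ell .
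\]
Fact~\ref{chernoff} now gives the claimed bound for every outcome of the
conditioning, which proves Claim~2.

For $e\in E_2$, let $\mathcal B_e$ be the event that $\sigma(e)=0$ or
that $Z_{e,j}\ge(1+\delta)\mu$ for some $j$ with $p_e(j)>0$. By the two
claims, $\Pr(\mathcal B_e)\le(J+1)k^{-10}\le k^{-9}$.

The event $\mathcal B_e$ is determined by the variables $\xi_g$ for arcs
$g\in E_2$ meeting an end of $e$, and the variables $h_i(w)$ for
vertices $w$ within distance one of an end of $e$ in $G[L]$. So it is
mutually independent of the events $\mathcal B_{e'}$ for which no end of
$e'$ is within distance two of an end of $e$ in $G[L]$. With $D=2k^2$,
the number of remaining arcs $e'\in E_2$, including $e$, is at most
$2(1+D+D^2)D\le 4D^3=32k^6$. Since $4\cdot k^{-9}\cdot32k^6\le1$,
Fact~\ref{lll} gives an outcome in which no $\mathcal B_e$ occurs.

In this outcome, let $e\in E_2$ and $j=\sigma(e)$. Then $j\in[J]$,
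$I_{e,j}=1$ and $p_e(j)>0$. Thus (a) holds, and
$Z_{e,j}<(1+\delta)\mu\le q$ gives (b).
\end{proof}

\section{Coloring}

We begin with the construction, and then derive the upper bound from the
lemmas of Section~2.

\subsection{Proof of Theorem \ref{lower}}

The use of the pigeonhole principle to find two vertices with
identically colored edges comes from the proof of the lower bound $2d$
in \cite{ADRU}. Attached cliques are also used there, to bound $\wisa$
from below. We attach a clique to each \emph{pair} of vertices, which
gives a bound for arbitrary induced trees.

Let $Q$ be a clique on $a$ vertices. Add an independent set $T$ of
$N=(3a)^a$ vertices, each adjacent to all of $Q$. For every pair
$\{x,y\}\subseteq T$, add a new clique $X_{xy}$ on $2a-3$ vertices, each
adjacent to both $x$ and $y$. Call the resulting graph $G$.

We first check that $\arb(G)=a$. The graph $G[Q\cup T]$ is
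$a$-degenerate, so its edges can be partitioned into forests
$F_1,\ldots,F_a$. For each pair $\{x,y\}$, the complete graph on
$X_{xy}\cup\{x\}$ has $2a-2$ vertices and so decomposes into $a-1$
Hamilton paths. Add one of these paths to each of $F_1,\ldots,F_{a-1}$,
and add the star joining $y$ to $X_{xy}$ to $F_a$. Each added tree meets
the previous graph in a single vertex, so no cycle appears. Hence
$\arb(G)\le a$. There are $aN>(a-1)(a+N-1)$ edges between $Q$ and $T$,
so $a-1$ forests do not suffice.

Suppose that $G$ has a strongly woody coloring $\phi$ with at most
$3a-4$ colors. Any two edges of a triangle form a broken cycle, so they
have different colors. Since $N>(3a-4)^a$, there are distinct $x,y\in T$
with $\phi(xw)=\phi(yw)$ for all $w\in Q$. As $Q\cup\{x\}$ is a clique,
the set $S=\{\phi(xw):w\in Q\}$ has $a$ elements.

Let $z\in X_{xy}$. If $\phi(zx)=\phi(xw)$ for some $w\in Q$, then the
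path $zxwy$ is monochromatic. It is a broken cycle because $zy$ is an
edge, which is impossible. So none of the $2a-3$ edges from $x$ to
$X_{xy}$ has a color in $S$. These edges have distinct colors, since
$X_{xy}\cup\{x\}$ is a clique. Thus $\phi$ uses at least
$a+(2a-3)=3a-3$ colors, a contradiction. \qed

\subsection{Proof of Theorem \ref{upper}}

A graph with $\mad(G)\le2a$ is $2a$-degenerate, and so $\wisa(G)\le4a$
by \cite{ADRU}. By increasing $C$, we may therefore assume that $k=a+1$
is large. Take the parameters in \eqref{par1} and \eqref{par2}, and put
$K=Jq$. Then $K\ge3k$, and
\[
K\le\frac{3k(1+\delta)}{(1-\delta)^3}+J
=3k+O\Bigl(\frac kM+J\Bigr)
=3a+O\bigl(a^{5/6}(\ln a)^{1/3}\bigr).
\]
Partition $[K]$ into palettes $P_1,\ldots,P_J$ of size $q$.

By Fact~\ref{stars}, it suffices to prove that every graph $G$ with
$\mad(G)\le2a$ has a $k$-orientation with a good coloring from $[K]$. We
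use induction on $|V(G)|$. There is nothing to prove for the graph with
no vertices.

Let $L$ be given by Lemma~\ref{layer}. By induction, $G-L$ has a
$k$-orientation with a good coloring from $[K]$. Orient the remaining
edges as in Lemma~\ref{layer}. This gives a $k$-orientation of $G$ in
which no arc enters $L$ from outside. The colored arcs are those of
$E_0$. Since $G-L$ is an induced subgraph, two of its arcs are rivals in
$G$ exactly when they are rivals in $G-L$. We extend the coloring in two
steps.

{\bf Step 1.} Coloring $E_1$.

Take the arcs of $E_1$ in the order given by Lemma~\ref{order}. When
$vu$ is reached, at most $2k-2$ of its rivals are colored, and at most
$k$ arcs leave $u$. Every arc entering $v$ lies in $E_2$ and is still
uncolored. So at most $3k-2<K$ colors are forbidden, and we give $vu$
any other color. Afterwards, no two rivals and no two consecutive arcs
in $E_0\cup E_1$ have the same color.

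{\bf Step 2.} Coloring $E_2$.

Let $\prec$ be the order on $E_2$ given by Lemma~\ref{order}. For
$e=vu\in E_2$, let $R(e)$ consist of
\begin{itemize}
\item the rivals of $e$ in $E_0\cup E_1$,
\item the rivals $g\in E_2$ of $e$ with $g\prec e$, and
\item all arcs leaving $u$.
\end{itemize}
Then $|R(e)|\le3k-2$, and every arc of $R(e)$ shares exactly one end
with $e$. For $g\in E_0\cup E_1$, let $\sigma(g)$ be the index of the
palette containing the color of $g$. Apply Lemma~\ref{levels} to extend
$\sigma$ and obtain $h_1,\ldots,h_J$.

Define the \emph{height} of an arc $e=vu\in E_2$ to be
$h_{\sigma(e)}(v)$. We color the arcs of $E_2$ in nondecreasing order of
height, breaking ties by $\prec$. Each arc $e$ will receive a color from
$P_{\sigma(e)}$.

Consider $e=vu\in E_2$ with $\sigma(e)=j$, and an arc
$g\in R(e)\cap E_2$ with $\sigma(g)=j$. We check that $g$ is colored
before $e$.
\begin{itemize}
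\item If $g$ leaves $u$, then its height is $h_j(u)=h_j(v)-1$ by
Lemma~\ref{levels}(a), which is less than the height of $e$.
\item If $g$ leaves $v$, then it has the same height as $e$, and
$g\prec e$.
\item If $g$ enters $u$, then both $g$ and $e$ have height $h_j(u)+1$ by
Lemma~\ref{levels}(a), and $g\prec e$.
\end{itemize}
So when $e$ is reached, all arcs $g\in R(e)$ with $\sigma(g)=j$ are
already colored. By Lemma~\ref{levels}(b), there are fewer than
$q=|P_j|$ of them. Give $e$ a color of $P_j$ that appears on none of
them. The other arcs of $R(e)$ take their colors from other palettes.
Hence, in the final coloring, every $e\in E_2$ differs in color from all
arcs of $R(e)$.

It remains to check that this coloring is good. If two arcs are rivals
and at least one lies in $E_2$, then they can be named $e$ and $g$ so
that $e\in E_2$ and $g\in R(e)$. If $vu$ and $ut$ are consecutive and at
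least one lies in $E_2$, then $u\in L$. No arc enters $L$, so
$vu\in E_2$ and $ut\in R(vu)$. In both cases the two arcs have different
colors. All other pairs were handled in Step~1, and the induction is
complete. \qed

\section{Open Problems}

By Theorem~\ref{lower}, the coefficient $3$ in Theorem~\ref{upper}
cannot be reduced. We have not determined the lower order term of
$f(a)$, and our construction does not contradict Conjecture~\ref{conj}
when $a=2$ or $a=3$.

It is also conjectured in \cite{BCGM} that $\zeta(G)=\arb(G)$ when the
girth is large in terms of the arboricity. A simple count rules this
out. For $a\ge2$, take a $2a$-regular graph of arbitrarily large girth
\cite{ES}. Among its subgraphs $H$ with $|V(H)|\ge2$ and
$|E(H)|\ge a(|V(H)|-1)$, choose one with fewest vertices, and delete
edges until equality holds. Then $\arb(H)=a$ by the theorem of
Nash-Williams \cite{NW}. Every partition of $E(H)$ into $a$ forests
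consists of spanning trees, and none of these is induced. So
$\zeta(H)\ge a+1$. In particular, for maximum degree $\Delta$ and large
girth, the argument in \cite{BCGM} gives the bound
$\zeta(G)\le\lceil(\Delta+1)/2\rceil$, but not the equality
$\zeta(G)=\arb(G)$ stated there.

For planar graphs, Borodin's acyclic $5$-coloring theorem \cite{Bor}
implies $\zeta(G)\le5$, and four colors are sometimes needed
\cite{ADRU,BCGM}. Our results do not decide the conjecture of
\cite{BCGM} that four always suffice. We close with two further
questions.

\begin{problem}
Is $f(a)=3a+O(1)$?
\end{problem}

\begin{problem}
Is $f(2)=4$, and is $f(3)=6$?
\end{problem}

\end{document}
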